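\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\pw}{\mathbf{pw}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\begin{document}

\title{How to Catch a Visible Robber on a Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the treewidth of the hypercube, which was known up to a constant factor.
For every $n\geq 3$, the $n$-dimensional hypercube has treewidth
$\sum_{i=0}^{n-1}\binom{i}{\lfloor i/2\rfloor}-1$, exactly one less than its pathwidth.
The proof extends Harper's vertex-isoperimetric theorem to separations into three parts.
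\end{abstract}

\section{Introduction}

Let us start with a puzzle. A robber sits in a corner of a wire-frame cube. He can run along the wires as fast as he likes, but not through a corner occupied by a cop. The cops travel between corners by helicopter, and the robber sees where a helicopter is about to land. How many cops does it take to land on him?

If the cops see the robber, then four are enough. They occupy four pairwise non-adjacent corners. The robber is then surrounded by three of them, and the fourth is free to make the arrest. If the robber is invisible, the cops have to sweep the cube from one end to the other, and this takes five. So on the ordinary cube, seeing the robber is worth one cop.

What happens in higher dimensions? The hypercube $Q_n$ requires exponentially many cops, and one might expect the value of seeing the robber to grow too, since the cops can cut the cube into many pieces and forget all but one of them. On a graph $G$, the number of cops needed against a visible robber is $\tw(G)+1$, where $\tw(G)$ is the \emph{treewidth}~\cite{ST}. Against an invisible robber it is $\pw(G)+1$, where $\pw(G)$ is the \emph{pathwidth}~\cite{KP}. The pathwidth of $Q_n$ is known, so the problem is to compute its treewidth.

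\paragraph{Related work}
Harper~\cite{Harper} found the smallest possible number of neighbors of a set of $s$ vertices of $Q_n$. The maximum of this number over all $s$ is
\begin{equation}\label{eq:H}
H_n=\sum_{i=0}^{n-1}\binom{i}{\lfloor i/2\rfloor};
\end{equation}
see also Wang, Wu and Dumitrescu~\cite{WWD}. The closest work to ours is that of Chandran and Kavitha~\cite{CK}, who used Harper's theorem to prove that $\pw(Q_n)=H_n$ and $\tw(Q_n)=\Theta(2^n/\sqrt n)$. Lower bounds for the treewidth of general Cartesian products were given by Kozawa, Otachi and Yamazaki~\cite{KOY}. To the best of our knowledge, neither the value of $\tw(Q_n)$ for general $n$ nor the constant in its asymptotics has been determined before.

We follow the plan by which Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP} solved the Hunters \& Rabbit game on grids. Their lower bound singles out one critical size. An isoperimetric theorem, proved by shifting, shows that sets of this size have too many neighbors, and so the territory of the fugitive can never shrink past it. Their matching strategy sweeps only one class of the bipartition. Bolkema and Groothuis~\cite{BG} carried this plan over to Hunters \& Rabbit on the hypercube.

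A visible robber presents a new obstacle. His territory need not shrink gradually: it can fall apart into components, all of them below the critical size. The usual remedy is to apply the isoperimetric inequality to a union of components whose size is known only up to a factor of two, and this loses a constant factor.

\paragraph{Our results and organization of the paper}
Section~\ref{sec:defs} fixes the notation and states the classical theorems that we use. In Section~\ref{sec:iso} we remove the obstacle just described. We prove that if a set $X$ splits $Q_n$ into three parts, then the size of the smallest part can be shared out between the other two in any way, and a separator of size $|X|$ with two sides of the resulting sizes still exists (Theorem~\ref{thm:three}). In Section~\ref{sec:tw} we deduce our main result, that $\tw(Q_n)=H_n-1$ for every $n\geq 3$ (Theorem~\ref{thm:tw}). Thus seeing the robber is worth exactly one cop in all these dimensions. Section~\ref{sec:concl} lists some open problems.

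\section{Basic definitions and preliminaries}\label{sec:defs}

All graphs are finite and simple. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. Two vertex sets are \emph{separated} if they are disjoint and no edge joins them. We identify a component with its vertex set. Intervals $[s,t]$ consist of integers, and $[n]=[1,n]$.

A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} $X_u\subseteq V(G)$ at each node $u$, such that every edge of $G$ lies in some bag, and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one. The treewidth $\tw(G)$ is the minimum width of a tree decomposition, and $\pw(G)$ is the minimum when the tree is required to be a path.

The vertices of $Q_n$, $n\geq1$, are the subsets of $[n]$. Two of them are adjacent if they differ in exactly one element. For $s\in[0,2^n]$ let
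\[
\delta_n(s)=\min\{|N(U)| : U\subseteq V(Q_n),\ |U|=s\},\qquad H_n=\max_s\delta_n(s).
\]
Formula~\eqref{eq:H} will be recovered in Lemma~\ref{lem:peak}. We put $\beta_n(r)=\sum_{i=0}^{r}\binom ni$, which is $0$ for $r<0$.

The \emph{simplicial order} lists the vertices of $Q_n$ by increasing size. Among sets of the same size, $S$ precedes $S'$ if $\min(S\triangle S')\in S$. We write $v_s$ for the $s$-th vertex, and $Z_s=\{v_1,\dots,v_s\}$. Set $\max\emptyset=0$ and $R^-=R\setminus\{\max R\}$. Then $R^-$ is the first vertex of $N[R]$, and the map $R\mapsto R^-$ is monotone. Hence
\begin{equation}\label{eq:nbhd}
N[Z_s]=\{R : R^-\in Z_s\},
\end{equation}
and this is again an initial segment. We use two classical results; proofs of both can be found in~\cite{Bollobas}.

\begin{proposition}[Harper~\cite{Harper}]\label{prop:harper}
For all $s\in[0,2^n]$, $\delta_n(s)=|N(Z_s)|$.
\end{proposition}

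The \emph{shadow} of a family of $j$-element sets is the family of all $(j-1)$-element subsets of its members. Let $\partial_j(t)$ be the minimum size of the shadow of a family of $t$ sets of size $j\geq 1$.

\begin{proposition}[Kruskal~\cite{Kruskal}, Katona~\cite{Katona}]\label{prop:KK}
The minimum $\partial_j(t)$ is attained by the first $t$ sets of $j$ positive integers in the colexicographic order, in which $S$ precedes $S'$ if $\max(S\triangle S')\in S'$.
\end{proposition}

Let $x\in[0,2^n]$. A number $s$ is \emph{$x$-cheap} in $Q_n$ if $\delta_n(s)\leq x$, and \emph{$x$-expensive} otherwise. An interval is $x$-cheap if all its elements are. We omit $x$ when it is clear.

\begin{proposition}\label{prop:mirror}
Let $T=2^n-x$. Every $x$-expensive number is smaller than $T$. A number $s\in[0,T]$ is $x$-cheap if and only if $T-s$ is.
\end{proposition}

\begin{proof}
The first statement holds because $\delta_n(s)\leq 2^n-s$. A set $U$ of size $s$ is separated from exactly $2^n-s-|N(U)|$ vertices. So $s\in[0,T]$ is cheap if and only if there are two separated sets of sizes $s$ and $T-s$, and this condition is symmetric.
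\end{proof}

Fixing a coordinate divides $Q_n$ into two copies of $Q_{n-1}$. A set $U\subseteq V(Q_n)$ then has two \emph{sections} $U_0,U_1\subseteq V(Q_{n-1})$, formed by the members that avoid this coordinate and by those that contain it. The sections of $N[U]$ are $N[U_0]\cup U_1$ and $N[U_1]\cup U_0$. In particular,
\begin{equation}\label{eq:band}
N(U)\subseteq X\quad\text{implies}\quad -|X_1|\leq |U_1|-|U_0|\leq |X_0|.
\end{equation}
Our last preliminary fact is the shifting step of the standard proof of Harper's theorem.

\begin{proposition}\label{prop:glue}
Suppose that $s_0$ is $x_0$-cheap and $s_1$ is $x_1$-cheap in $Q_{n-1}$, and that $-x_1\leq s_1-s_0\leq x_0$. Then $s_0+s_1$ is $(x_0+x_1)$-cheap in $Q_n$.
\end{proposition}

\begin{proof}
Let $U$ have sections $Z_{s_0}$ and $Z_{s_1}$. Since initial segments are nested,
\[
|N(U)|=\max\{\delta_{n-1}(s_0),s_1-s_0\}+\max\{\delta_{n-1}(s_1),s_0-s_1\}\leq x_0+x_1.\qedhere
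\]
\end{proof}

\section{Cutting a hypercube into three parts}\label{sec:iso}

The function $\delta_n$ is far from unimodal. Its oscillations resemble those of the nowhere differentiable Takagi function~\cite{FMRT}. We first bound the lengths of its dips, and then use the bound to prove the three-part theorem.

\subsection{Isoperimetric properties of hypercubes}

For $k,j\geq 0$, let $w_{k,j}$ be the sequence of the numbers $k+j-\max S-1$, where $S$ runs through the $k$-subsets of $[k+j]$ in the simplicial order. Up to adding $1$ to each term, these are the difference sequences used in~\cite{BG}. The term of $S$ is one less than the number of $(k+1)$-sets $R$ with $R^-=S$. Hence, by~\eqref{eq:nbhd} and Proposition~\ref{prop:harper},
\begin{equation}\label{eq:profile}
\delta_n(\beta_n(r-1)+t)=\binom nr+\bigl(\text{the sum of the first $t$ terms of } w_{r,n-r}\bigr)
\end{equation}
for $r\in[n]$ and $0\leq t\leq\binom nr$. Also, $\delta_n(0)=0$ and $\delta_n(1)=n$.

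We have $w_{0,j}=(j-1)$ and $w_{k,0}=(-1)$. For $k,j\geq1$, the sets containing $1$ come first, so $w_{k,j}$ is the concatenation
\begin{equation}\label{eq:rec}
w_{k,j}=w_{k-1,j}\,w_{k,j-1}.
\end{equation}
The sum of all terms of $w_{k,j}$ is $\sigma_{k,j}=\binom{k+j}{k+1}-\binom{k+j}{k}$, which has the sign of $j-k-1$. For $k\geq1$ we have $\sigma_{k-1,k+1}=-\sigma_{k,k}=\kappa_k$, where $\kappa_k=\binom{2k}{k}-\binom{2k}{k-1}=\frac1{k+1}\binom{2k}k$ is the Catalan number. For $k\geq0$ define
\begin{gather*}
h_k=\sum_{i=1}^k\kappa_i,\qquad e_k=\sum_{i=1}^k\binom{2i-1}{i},\\
g_k=e_k-h_k+1,\qquad \lambda_k=2e_k-h_k=\sum_{i=1}^k\binom{2i}{i-1}.
\end{gather*}
As $\kappa_i\leq\binom{2i-1}i$, all four sequences are nondecreasing, and $g_k\leq e_k\leq\lambda_k$ for $k\geq1$. Their first values are
\[
\begin{array}{c|rrrrr}
k&1&2&3&4&5\\\hline
h_k&1&3&8&22&64\\
e_k&1&4&14&49&175\\
g_k&1&2&7&28&112\\
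\lambda_k&1&5&20&76&286
\end{array}
\]
Since $\binom{2i+2}{i}/\binom{2i}{i-1}=\frac{(2i+2)(2i+1)}{i(i+2)}\geq\frac72$, summing a geometric series gives
\begin{equation}\label{eq:lambda}
\lambda_k\leq\frac25\binom{2k+2}{k}.
\end{equation}
Below, a \emph{partial sum} of a sequence is the sum of a possibly empty prefix.

\begin{lemma}\label{lem:word}
Let $k\geq0$ and $j\geq1$.
\begin{itemize}
\item[i)] If $j\geq k$, then $w_{k,j}$ has a suffix of length $e_k$ with sum $-h_k$.
\item[ii)] The largest partial sum of $w_{k,j}$ is $\sigma_{k,j}+h_k$ if $j\geq k$, and it is $h_{j-1}$ if $j\leq k+1$.
\end{itemize}
In particular, for $j\geq k$ the largest partial sum is attained $e_k$ terms before the end.
\end{lemma}

\begin{proof}
Statement i) is trivial for $k=0$. For $k\geq1$, the sequence $w_{k,j}$ ends with $w_{k,k}=w_{k-1,k}w_{k,k-1}$. Here $w_{k,k-1}$ has $\binom{2k-1}k$ terms, with sum $\sigma_{k,k}-\sigma_{k-1,k}=-\kappa_k$. Applying induction to $w_{k-1,k}$ gives i).

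The two formulas in ii) agree for $j\in\{k,k+1\}$. They hold for $k=0$, and also for $j=1$, as $w_{k,1}=(0,-1,\dots,-1)$. Let $k\geq1$ and $j\geq2$. By~\eqref{eq:rec} and induction on $k+j$, the largest partial sum is
\begin{align*}
\max\{\sigma_{k-1,j}+h_{k-1},\ \sigma_{k-1,j}+\sigma_{k,j-1}+h_k\}&=\sigma_{k,j}+h_k&&\text{if }j\geq k+2,\\
\max\{\kappa_k+h_{k-1},\ \kappa_k+h_{k-1}\}&=h_k&&\text{if }j=k+1,\\
\max\{h_{j-1},\ \sigma_{k-1,j}+h_{j-2}\}&=h_{j-1}&&\text{if }j\leq k.
\end{align*}
We used $\sigma_{k,j-1}\geq0$ in the first line and $\sigma_{k-1,j}\leq0$ in the last.
\end{proof}

\begin{lemma}\label{lem:peak}
For $0\leq r\leq(n-1)/2$, the maximum of $\delta_n$ on $[0,\beta_n(r)]$ is $\binom n{r+1}+h_r$. It is attained at $\beta_n(r)-e_r$, which is at least $\beta_n(r-1)$. For $r=\lfloor(n-1)/2\rfloor$ this is the global maximum, and
\[
H_n=\binom n{\lfloor n/2\rfloor}+h_{\lfloor(n-1)/2\rfloor}=\sum_{i=0}^{n-1}\binom i{\lfloor i/2\rfloor}.
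\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:profile} and Lemma~\ref{lem:word} to the interval $[\beta_n(r-1),\beta_n(r)]$; the case $r=0$ is immediate. If $r\leq(n-1)/2$, the maximum on this interval is $\binom n{r+1}+h_r$, it is attained at $\beta_n(r)-e_r$, and it is nondecreasing in $r$. If $n/2\leq r<n$, the maximum is $\binom nr+h_{n-r-1}$, and for $r=n$ it is $1$. This proves everything but the last equality. That follows from $H_1=1$ and $H_{n+1}-H_n=\binom n{\lfloor n/2\rfloor}$, which in turn follows from $\binom{2k+2}{k+1}=2\binom{2k+1}k$ and $\binom{2k+1}k=2\binom{2k}k-\kappa_k$.
\end{proof}

Lemma~\ref{lem:word} describes how $\delta_n$ drops. The next lemma says how quickly it recovers.

\begin{lemma}\label{lem:recover}
Let $i\geq k\geq1$ and $j\geq k+1$. Then $w_{i,j}$ has at least $g_k$ terms, and the sum of its first $g_k$ terms is at least $h_k$.
\end{lemma}

\begin{proof}
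The number of terms is $\binom{i+j}i\geq\binom{2k+1}k\geq e_k\geq g_k$.

Let $\varphi_j(t)=\partial_j(t)-t$. The sum of the first $t$ terms of $w_{i,j}$, increased by $t$, counts the $(i+1)$-subsets of $[i+j]$ that contain one of the first $t$ sets of size $i$. Take complements and reverse the ground set. The first $t$ sets become the first $t$ sets of size $j$ in the colexicographic order. By Proposition~\ref{prop:KK}, the sum therefore equals $\varphi_j(t)$. This is true for all $i\geq0$ and $j\geq1$.

We claim that $\varphi_{j+1}(t)\geq\varphi_j(t)$. Placing two families on disjoint ground sets shows that $\varphi_j$ is subadditive. By~\eqref{eq:rec},
$w_{i,j+1}=(j)\,w_{1,j}\,w_{2,j}\cdots w_{i,j}$, and the first term $j$ exceeds $\varphi_j(1)$. Hence $\varphi_{j+1}(t)\geq\varphi_j(t_1)+\dots+\varphi_j(t_q)$ for some $t_1+\dots+t_q=t$, and the claim follows.

It remains to show that $\varphi_{k+1}(g_k)\geq h_k$. Let $n=2k+1$ and $M=\binom nk$. By Lemma~\ref{lem:peak}, the number $2^{2k}-e_k$ is $x$-expensive in $Q_n$ for $x=M+h_k-1$. By Proposition~\ref{prop:mirror}, so is
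\[
2^n-x-(2^{2k}-e_k)=\beta_n(k-1)+g_k.
\]
By~\eqref{eq:profile}, this means that $M+\varphi_{k+1}(g_k)\geq M+h_k$.
\end{proof}

An \emph{$x$-valley} is a nonempty $x$-cheap interval $[t,t']$ such that $t-1$ and $t'+1$ are $x$-expensive. We now show that a long valley cannot start early.

\begin{lemma}\label{lem:valley}
Let $[t,t']$ be an $x$-valley in $Q_m$ with $2t\leq 2^m-x$. Then there is $k\geq1$ such that
\[
m\geq2k+2,\qquad t>\beta_m(k)-e_k,\qquad t'-t<\lambda_k.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_m$ and $T=2^m-x$. For $s\geq2$, the \emph{increment} of $v_s$ is $\delta(s)-\delta(s-1)=m-\max v_s-1$. The \emph{tail} of a set $S\subseteq[m]$ is the largest $i$ such that $[m-i+1,m]\subseteq S$. We have $t\geq2$, and the increment of $v_t$ is negative, so $v_t$ has a positive tail. Let $k\geq1$ be the largest tail among $v_t,\dots,v_{t'}$, and let $v_z$ be the first of these vertices with tail $k$. Then $z\geq\beta_m(k)$, because the first set with tail at least $k$ is the last set of size $k$.

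\begin{claim}\label{cl:dim}
$m\geq2k+2$.
\end{claim}

\begin{claimproof}
Let $r=\lfloor m/2\rfloor$, and suppose that $k\geq r$. Then $t\leq2^{m-1}\leq\beta_m(r)\leq z$, so $[t,\beta_m(r)]$ lies in the valley. In particular, $x\geq\delta(\beta_m(r))=\binom m{r+1}$. By Proposition~\ref{prop:mirror} and $t\leq T-t$, the whole interval $[T-\beta_m(r),\beta_m(r)]$ is cheap. Put $r'=m-r-1=\lfloor(m-1)/2\rfloor\leq r$. We have
\[
T-\beta_m(r)\leq2^m-\beta_m(r+1)=\beta_m(r'-1).
\]
So the cheap interval contains $\beta_m(r')-e_{r'}$, where $\delta$ attains its global maximum. This is impossible, since $t-1$ is expensive.
\end{claimproof}

Write $v_z=P\cup[m-k+1,m]$ with $P\subseteq[m-k-1]$. Let $y=\max P$ and $j=m-k-y\geq1$. The sets $P\cup R$, where $R$ is a $k$-subset of $[y+1,m]$, form a block of consecutive vertices that ends with $v_z$. Its sequence of increments is $w_{k,j}$. We call it the \emph{left block}. It is immediately followed by the \emph{right block}, which consists of the sets $(P\setminus\{y\})\cup R$, where $R$ is a $(k+1)$-subset of $[y+1,m]$. The sequence of increments of the right block is $w_{k+1,j-1}$.

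\begin{claim}\label{cl:left}
$t>z-e_k$. Moreover, if $j\geq k$, then $\delta(z)+h_k>x$.
\end{claim}

\begin{claimproof}
If $P=\emptyset$, then $z=\beta_m(k)$. By Claim~\ref{cl:dim} we have $j\geq k$, and Lemma~\ref{lem:peak} gives $\delta(z-e_k)\geq\delta(t-1)$.

Suppose that $P\neq\emptyset$. The vertex just before the left block is either the last set of size $|P|+k-1$, or the last set of size $|P|+k$ with some other choice of its $|P|$ smallest elements. In both cases its tail is at least $k$. By the choice of $k$ and $z$, its index is not in the valley, so $t-1\geq z-\binom{k+j}k$. If $j<k$, then $\binom{k+j}k\leq\binom{2k-1}k\leq e_k$ and we are done. If $j\geq k$, then Lemma~\ref{lem:word}, applied to the left block, again gives $\delta(z-e_k)\geq\delta(t-1)$.

Thus, whenever $j\geq k$, we have $\delta(z)+h_k=\delta(z-e_k)\geq\delta(t-1)>x$. Then $z-e_k$ is expensive, and so $t>z-e_k$.
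\end{claimproof}

\begin{claim}\label{cl:right}
$t'<z+g_k$.
\end{claim}

\begin{claimproof}
If $j\geq k+2$, apply Lemma~\ref{lem:recover} to the right block. With Claim~\ref{cl:left}, it gives $\delta(z+g_k)\geq\delta(z)+h_k>x$, as required.

Let $j\leq k+1$. The last vertex of the right block has tail greater than $k$, so $v_{t'+1}$ belongs to this block. Hence the positive number $\delta(t'+1)-\delta(z)$ is a partial sum of $w_{k+1,j-1}$. For $j\leq2$ this sequence has no positive term, so $j\geq3$. By Lemma~\ref{lem:word}, the partial sum is at most $h_{j-2}$. Now Lemma~\ref{lem:recover} gives
\[
\delta(z+g_{j-2})\geq\delta(z)+h_{j-2}\geq\delta(t'+1)>x.
\]
Therefore $t'<z+g_{j-2}\leq z+g_k$.
\end{claimproof}

By Claims~\ref{cl:left} and~\ref{cl:right}, we have $t>z-e_k\geq\beta_m(k)-e_k$ and $t'-t\leq(g_k-1)+(e_k-1)=\lambda_k-1$.
\end{proof}

A set that is large enough to reach a valley can be divided so that both of its sections are at least as large as the valley is long.

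\begin{lemma}\label{lem:direction}
Let $k\geq1$ and $m\geq2k+2$. If $B\subseteq V(Q_{m+1})$ and $|B|>\beta_m(k)-e_k$, then for some coordinate both sections of $B$ have at least $\lambda_k$ vertices.
\end{lemma}

\begin{proof}
Suppose not. After reflecting the cube in some coordinates, every element of $[m+1]$ lies in at most $\lambda_k-1$ members of $B$. Then $\sum_{S\in B}|S|\leq(m+1)(\lambda_k-1)$. On the other hand,
\begin{align*}
\sum_{S\in B}|S|&\geq k|B|-\sum_{i<k}(k-i)\binom{m+1}i\\
&=k|B|-k\beta_{m+1}(k-1)+(m+1)\beta_m(k-2).
\end{align*}
As $\beta_{m+1}(k-1)=\beta_m(k-1)+\beta_m(k-2)$, this is at least
\[
L=k\Bigl(\binom mk-e_k+1\Bigr)+(m+1-k)\beta_m(k-2).
\]
We obtain a contradiction by showing that $L>(m+1)(\lambda_k-1)$.

Each of $\binom mk/(m+1)$, $(1-e_k)/(m+1)$ and $\frac{m+1-k}{m+1}\beta_m(k-2)$ is nondecreasing in $m$. So we may assume that $m=2k+2$. For $k=1,2,3,4$, the required inequality reads
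\[
4>0,\qquad29>28,\qquad183>171,\qquad1040>825.
\]
Let $k\geq5$ and $D=\binom{2k+2}k$. By~\eqref{eq:lambda}, $e_k\leq\lambda_k\leq\frac25D$. Also, $\beta_m(k-2)\geq\binom{2k+2}{k-2}=\frac{k(k-1)}{(k+3)(k+4)}D$. Hence
\[
L\geq\Bigl(\frac{3k}5+\frac{k(k-1)}{k+4}\Bigr)D>\frac25(2k+3)D\geq(m+1)\lambda_k.
\]
The strict inequality is equivalent to $4k^2-15k-24>0$, which holds for $k\geq5$.
\end{proof}

We also need some numerical estimates. Let $p_m$ be the least $s$ with $\delta_m(s)=H_m$; this will be our critical size. Let $\tau_m=2^{m+1}-H_{m+1}+1$.

\begin{lemma}\label{lem:numbers}
For $m\geq2$ the following hold.
\begin{itemize}
\item[i)] $2p_m\leq2^m-H_m+1$.
\item[ii)] $3(2p_m+H_m-3)<2\tau_m$.
\item[iii)] If $k\geq1$, $m\geq2k+2$ and $m\neq6$, then $3(2\lambda_k+H_m-3)<\tau_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:mirror} with $x=H_m-1$ shows that $\delta_m$ also attains its maximum at $2^m-H_m+1-p_m$. This gives i).

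By Lemma~\ref{lem:peak}, $H_{12}=988<2^{10}$ and $H_{m+1}\leq2H_m$. So for $m\geq12$ we have $H_m\leq2^{m-2}$ and $\tau_m>\frac32\cdot2^m$. Then ii) follows from i). Moreover, $\lambda_k\leq\frac25H_m$ by~\eqref{eq:lambda}, so the left side of iii) is at most $\frac{27}5H_m\leq\frac{27}{20}\cdot2^m<\tau_m$.

For $m\leq11$ we use $p_{2r+2}\leq\beta_{2r+2}(r)-e_r$, which follows from Lemma~\ref{lem:peak}, and $p_{2r+1}\leq\beta_{2r+1}(r-1)+g_r$, which follows from~\eqref{eq:profile} and Lemma~\ref{lem:recover}. The last two rows of the following table are upper bounds on the left sides of ii) and iii).
\[
\begin{array}{c|rrrrrrrrrr}
m&2&3&4&5&6&7&8&9&10&11\\\hline
H_m&2&4&7&13&23&43&78&148&274&526\\
p_m\leq&1&2&4&8&18&36&79&158&337&674\\
\tau_m&5&10&20&42&86&179&365&751&1523&3109\\\hline
\text{ii)}&3&15&36&78&168&336&699&1383&2835&5613\\
\text{iii)}&&&18&36&&150&345&555&1269&2025
\end{array}
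\]
Comparing them with $2\tau_m$ and $\tau_m$, respectively, completes the proof.
\end{proof}

\subsection{The three-part theorem}

In the following theorem, the cases $s=|B|$ and $s=|B|+|C|$ hold by the definition of $\delta_n$. The point is that no expensive number can hide between them. Some assumption on the sizes is necessary, as the example $C=V(Q_n)$ shows.

\begin{theorem}\label{thm:three}
Let $V(Q_n)$ be partitioned into possibly empty sets $A,B,C,X$, where $A,B,C$ are pairwise separated and $|C|\leq\min\{|A|,|B|\}$. Then
\[
|X|\geq\delta_n(s)\qquad\text{for every }s\in[\,|B|,\ |B|+|C|\,].
\]
\end{theorem}

\begin{proof}
We denote the sizes of $A,B,C,X$ and of their sections by the corresponding lower-case letters, and put $T=a+b+c=2^n-x$. We have to show that $[b,b+c]$ is $x$-cheap.

We use induction on $n$. There is nothing to prove if $c=0$. This covers $n\leq2$, since then $Q_n$ has no three pairwise non-adjacent vertices. So let $c\geq1$ and $m=n-1\geq2$. As $Q_n$ is connected, $x\geq1$. We may assume that $x<H_n$, and hence $T\geq\tau_m$. By Proposition~\ref{prop:mirror}, $[b,b+c]$ is cheap if and only if $[a,a+c]$ is. So we may also assume that $a\geq b\geq c$.

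Take sections along a coordinate that maximizes $\min\{b_0,b_1\}$. The part $C$ need not be the smallest one in a section. Nevertheless, the conclusion of the theorem holds there.

\begin{claim}\label{cl:section}
For $i=0,1$, the interval $[b_i,b_i+c_i]$ is $x_i$-cheap in $Q_m$.
\end{claim}

\begin{claimproof}
By symmetry, let $i=0$. In this proof, cheap means $x_0$-cheap in $Q_m$. We may assume that $x_0\leq H_m-1$. By induction, we may also assume that $c_0>\min\{a_0,b_0\}$.

Let $\ell\leq\mu\leq\nu$ be the numbers $a_0,b_0,c_0$ in sorted order, and let $T_0=\ell+\mu+\nu=2^m-x_0$. Thus $\ell=\min\{a_0,b_0\}$ and $c_0\geq\mu$. By induction, $[\mu,\mu+\ell]$ is cheap. Let $[t,t']$ be the maximal cheap interval containing it. Expensive numbers exist, and by Proposition~\ref{prop:mirror} one of them is at least $T_0/2\geq\mu$. Hence $t'+1$ is expensive.

\medskip\noindent{\bf Case 1.} $t=0$.
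Then $[0,\mu+\ell]$ is cheap, and by Proposition~\ref{prop:mirror} so is $[\nu,T_0]$. If $a_0=\nu$, the first of these intervals contains $[b_0,b_0+c_0]$. If $b_0=\nu$, the second one does. Otherwise $a_0+b_0=\mu+\ell$, and this is at most $p_m-1$ because $p_m$ is expensive. Applying~\eqref{eq:band} to $A\cup B$, we get
\[
\tfrac23\tau_m\leq\tfrac23T\leq a+b\leq2(a_0+b_0)+x_0\leq2p_m+H_m-3.
\]
This contradicts Lemma~\ref{lem:numbers}~ii).

\medskip\noindent{\bf Case 2.} $t>0$.
We show that this case does not occur. The interval $[t,t']$ is a valley with $2t\leq2\mu\leq T_0$. By Lemma~\ref{lem:valley}, there is $k\geq1$ with
\[
m\geq2k+2,\qquad\mu>\beta_m(k)-e_k,\qquad\ell\leq\lambda_k-1.
\]
Since $b\geq c\geq c_0\geq\mu$, Lemma~\ref{lem:direction} applies to $B$. By our choice of the coordinate, $b_0\geq\lambda_k$. Hence $\ell=a_0$. Applying~\eqref{eq:band} to $A$, we get
\[
\tfrac13\tau_m\leq\tfrac13T\leq a\leq2a_0+x_0\leq2\lambda_k+H_m-3.
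\]
By Lemma~\ref{lem:numbers}~iii), this forces $m=6$.

For $m=6$ we have $a\geq\lceil86/3\rceil=29$, $a_0\leq\lambda_2-1=4$ and $x_0\leq22$. So $25\leq a_1\leq a_0+x_0\leq26$ and $x_0\geq a_1-a_0\geq21$. Now $\beta_6(2)=22$, and $w_{3,3}$ begins with $2,1,0,-1$. By~\eqref{eq:profile}, $\delta_6(25)=23$ and $\delta_6(26)=22$. Therefore $x_1\geq\delta_6(a_1)\geq22$, and $x\geq43=H_7$. This contradicts $x<H_n$.
\end{claimproof}

Call a point $(s_0,s_1)\in[b_0,b_0+c_0]\times[b_1,b_1+c_1]$ \emph{admissible} if $-x_1\leq s_1-s_0\leq x_0$. By Claim~\ref{cl:section} and Proposition~\ref{prop:glue}, the sum $s_0+s_1$ is $x$-cheap in $Q_n$ for every admissible point. By~\eqref{eq:band}, applied to $B$ and to $B\cup C$, the corners $(b_0,b_1)$ and $(b_0+c_0,b_1+c_1)$ are admissible.

From every admissible point other than the second corner, we can increase one coordinate by $1$ and remain admissible. Indeed, if $s_0=b_0+c_0$, we increase $s_1$. The new value of $s_1-s_0$ lies between its old value and its value at the second corner. The case $s_1=b_1+c_1$ is symmetric. Otherwise both steps stay in the rectangle. They change $s_1-s_0$ by $+1$ and by $-1$, and since $x_0+x_1\geq1$, at least one of them keeps it in $[-x_1,x_0]$.

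So we can walk from the first corner to the second through admissible points. On the way, $s_0+s_1$ takes every value in $[b,b+c]$.
\end{proof}

For the treewidth we need one consequence of Theorem~\ref{thm:three}: a territory cannot get below the critical size by falling apart.

\begin{corollary}\label{cor:component}
Let $n\geq2$, and let $X\subseteq V(Q_n)$ with $|X|<H_n$. If $U$ is a union of components of $Q_n-X$ and $|U|\geq p_n$, then one of these components has at least $p_n$ vertices.
\end{corollary}

\begin{proof}
Suppose not. List the components in $U$ by nonincreasing size. Let $B$ be the union of the longest initial part of the list with fewer than $p_n$ vertices in total, and let $C$ be the next component. Then
\[
|C|\leq|B|<p_n\leq|B|+|C|.
\]
Let $A=V(Q_n)\setminus(B\cup C\cup X)$. By Lemma~\ref{lem:numbers}~i),
\[
|B|+|A|=2^n-|X|-|C|\geq2p_n-|C|>p_n.
\]
Hence $|B|\leq p_n\leq|B|+\min\{|A|,|C|\}$. The smaller of $A$ and $C$ is a smallest one of the three parts. So Theorem~\ref{thm:three} gives $|X|\geq\delta_n(p_n)=H_n$, a contradiction.
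\end{proof}

\section{Catching the robber on a hypercube}\label{sec:tw}

This section contains the proof of our main result.

\begin{theorem}\label{thm:tw}
For every $n\geq3$,
\[
\tw(Q_n)=H_n-1=\sum_{i=0}^{n-1}\binom i{\lfloor i/2\rfloor}-1.
\]
\end{theorem}

For $n=3,4,\dots,10$ the values are $3,6,12,22,42,77,147,273$. By Lemma~\ref{lem:peak}, $\tw(Q_n)=(1+O(1/n))\binom n{\lfloor n/2\rfloor}$, which is asymptotic to $\sqrt{2/\pi}\cdot2^n/\sqrt n$.

\subsection{Upper bound}

As in the opening puzzle, the cops sweep only the sets of even size, and they visit an odd vertex only when the robber is trapped there. We view each parity class as a copy of $Q_{n-1}$. This is a standard device in the isoperimetric problem for one parity class, for which see~\cite{KW,BG}.

\begin{lemma}\label{lem:upper}
For $n\geq3$, $\tw(Q_n)\leq H_n-1$.
\end{lemma}

\begin{proof}
For $S\subseteq[n-1]$, let $S^\ev$ be the one of $S$ and $S\cup\{n\}$ that has even size, and let $S^\od$ be the other one. Then $S^\ev$ is adjacent to $R^\od$ in $Q_n$ if and only if $S\in N[R]$ in $Q_{n-1}$. In this proof, $v_s$, $Z_s$ and their neighborhoods are taken in $Q_{n-1}$.

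Take a path with the bags
\[
Y_s=\{S^\ev : S\in N[N[Z_s]]\setminus Z_{s-1}\},\qquad s=1,\dots,2^{n-1}.
\]
The bags containing $v_i^\ev$ form a subpath that ends at $Y_i$. Let $R\subseteq[n-1]$, and let $v_s$ be the first vertex of $N[R]$. Then $N[R]\subseteq N[N[Z_s]]\setminus Z_{s-1}$, so $Y_s$ contains all neighbors of $R^\od$. Attach to $Y_s$ a leaf whose bag consists of $R^\od$ and its neighbors. Doing this for every $R$ yields a tree decomposition of $Q_n$. The new bags have size $n+1$, which is at most $H_n$ for $n\geq3$.

It remains to bound $|Y_s|=|N[N[Z_s]]|-s+1$. For $R\subseteq[n]$, the set $R^-$ never contains $n$. Let
\[
W=\{R\subseteq[n] : R^-\in Z_s\}.
\]
This is the initial segment of $Q_n$ that ends with $v_s\cup\{n\}$. Along the coordinate $n$, its sections are $W_0=N[Z_s]$ and $W_1=Z_s$. So the sections of $N[W]$ are $N[N[Z_s]]$ and $N[Z_s]$, and
\[
|N(W)|=|N[N[Z_s]]|-s=|Y_s|-1.
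\]
Let $W'$ be $W$ without its last vertex. That vertex contains $n$, so it is not of the form $R^-$. By~\eqref{eq:nbhd}, $N[W']=N[W]$. Now Proposition~\ref{prop:harper} gives $|Y_s|=|N(W')|=\delta_n(|W'|)\leq H_n$.
\end{proof}

\subsection{Lower bound}

Against fewer than $H_n$ cops, the robber simply stays in a component with at least $p_n$ vertices. We phrase the argument in terms of tree decompositions.

\begin{lemma}\label{lem:lower}
For $n\geq2$, $\tw(Q_n)\geq H_n-1$.
\end{lemma}

\begin{proof}
Suppose that $Q_n$ has a tree decomposition in which every bag has fewer than $H_n$ vertices. Root the tree. Call a node $u$ \emph{large} if $Q_n-X_u$ has a component with at least $p_n$ vertices that is covered by the bags of the subtree rooted at $u$. By Lemma~\ref{lem:numbers}~i), at least $2p_n$ vertices lie outside the bag of the root. So the root is large, by Corollary~\ref{cor:component}.

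Let $u$ be a large node of maximum depth, and let $K$ be a component witnessing this. The set $K$ is connected and avoids $X_u$. Hence all bags that meet $K$ belong to the subtree of a single child $u'$ of $u$. Every vertex of $N(K)$ lies in $X_u$ and shares a bag with a vertex of $K$. Therefore $N(K)\subseteq X_{u'}$.

It follows that $U=K\setminus X_{u'}$ is a union of components of $Q_n-X_{u'}$, and that $N[K]\subseteq U\cup X_{u'}$. By considering a subset of $K$ of size $p_n$, we see that $|N[K]|\geq p_n+\delta_n(p_n)=p_n+H_n$. Thus
\[
|U|\geq p_n+H_n-|X_{u'}|>p_n.
\]
By Corollary~\ref{cor:component}, $U$ contains a component of $Q_n-X_{u'}$ with at least $p_n$ vertices. So $u'$ is large, contrary to the choice of $u$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:tw}. They also determine the treewidth of the \emph{halved cube} $\frac12Q_n$. Its vertices are the even subsets of $[n]$, and two of them are adjacent if they have a common neighbor in $Q_n$.

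\begin{corollary}
For every $n\geq3$, $\tw(\frac12Q_n)=\pw(\frac12Q_n)=H_n-1$.
\end{corollary}

\begin{proof}
The bags $Y_s$ from Lemma~\ref{lem:upper} form a path decomposition of $\frac12Q_n$. Conversely, the neighbors of an odd vertex of $Q_n$ form a clique of $\frac12Q_n$, so they share a bag in every tree decomposition of $\frac12Q_n$. Attaching leaves as before gives $H_n-1=\tw(Q_n)\leq\max\{n,\tw(\frac12Q_n)\}$. For $n\geq4$ we have $H_n-1>n$, and the statement follows. For $n=3$ the halved cube is $K_4$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The following questions are suggested by our proof.
\begin{itemize}
\item Bollob\'as and Leader~\cite{BL} extended Harper's theorem to the grids $[q]^n$. Does Theorem~\ref{thm:three} extend as well, for instance to $[3]^n$ for all $n$? The shifting step has an analogue there, but our estimates for valleys are specific to the hypercube.
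\item Theorem~\ref{thm:three} never gives a bound above $H_n$. How many vertices have to be removed from $Q_n$ to leave three pairwise separated sets of equal size?
\item What is the exact branchwidth of $Q_n$?
\end{itemize}

\end{document}
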